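\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\WW{{\mathbb W}}
\def\Ff{{\mathcal F}}
\def\Yy{{\mathcal Y}}
\def\Cc{{\mathcal C}}
\def\Kk{{\mathcal K}}
\def\rank{\operatorname{rank}}
\def\chara{\operatorname{char}}
\def\codim{\operatorname{codim}}
\def\Coker{\operatorname{Coker}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\fib{\operatorname{fib}}
\def\gp{\operatorname{gp}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Huge Grothendieck groups of toric varieties]
{A criterion for toric varieties to have huge Grothendieck group}
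\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field, the Grothendieck group of a complete toric
variety exceeds its homotopy invariant version if and only if a
nonzero weight occurs in Hochschild homology of degree $-1$. Over an
infinite field the excess then has the cardinality of the field. We
compute it in terms of Witt vectors whenever the singular locus is at
most a curve. In particular, for every field $k$ and every $n\geq3$
there is an $n$-dimensional weighted projective space with
Grothendieck group $\ZZ^{n+1}\oplus k^{n-2}$.
\end{abstract}

\maketitle

\section{Introduction}

How large is the Grothendieck group $K_0(X)$ of a complete toric
variety $X$? For simplicial $X$ it maps rationally onto the
Grothendieck group $G_0(X)$ of coherent sheaves \cite{BV}. This map
was expected to be a rational isomorphism until Gubeladze \cite{G1}
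found counterexamples. For a field $k$ with $\chara k=0$ and
$\dim_\QQ k=\infty$, and for any $n\geq3$, he constructed projective
simplicial toric $n$-folds with $\rank K_0(X)\geq\dim_\QQ k$. He left
open the case of weighted projective spaces. Here we drop the
conditions on $k$ and replace the examples by a necessary and
sufficient condition.

Let $\Ff(X)$ be the fibre of the map $K(X)\to KH(X)$ to homotopy
$K$-theory, and $\Ff_i(X)$ its homotopy groups. One has
$K_0(X)=KH_0(X)\oplus\Ff_0(X)$, and in the simplicial case the first
summand has finite rank. Our main result, Theorem \ref{main}, says
that for every complete toric variety over every field
$$
\Ff_0(X)=0\quad\Longleftrightarrow\quad
HH_{-1}(X/k)\text{ is concentrated in weight }0.
$$
The condition on the right depends only on the fan and on $\chara k$.
If it fails and $k$ is infinite, then $\Ff_0(X)$ has the cardinality
of $k$. For projective simplicial $X$ it follows that
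$K_0(X)_\QQ\to G_0(X)_\QQ$ is bijective exactly when $\chara k>0$ or
$HH_{-1}(X/k)=0$, and that otherwise $k$ is a direct summand of
$K_0(X)$ (Corollary \ref{rank}).

Theorem \ref{curve} computes $\Ff_0(X)$ when the singular locus has
dimension at most one, and so for all threefolds. For instance, over
any field,
$$
K_0\big(\PP(\underbrace{1,\ldots,1}_{n-2},2,2,3)\big)\cong
\ZZ^{n+1}\oplus k^{n-2},\qquad
K_0\big(\PP(1,2,3,4)\big)\cong\ZZ^4\oplus k/2k.
$$
For larger singular loci we obtain the criterion but no closed
formula. Proposition \ref{higher} indicates why: all higher reduced
$K$-groups of isolated cyclic quotient singularities are direct
summands of Grothendieck groups of weighted projective spaces.

The closest earlier work is that of Corti\~nas, Haesemeyer, Walker and
Weibel \cite{CHWW1}. In characteristic $0$ they split off $KH(X)$,
describe $\Ff(X)$ by cyclic homology and Danilov's differentials, and
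give a projective threefold with $k\subset K_0(X)$. Nonsimplicial
examples appear in \cite{GK}, and Totaro's computation of $KH(X)_\QQ$
in \cite{G2}. Pavic and Shinder \cite{PS} find $K_0=\ZZ^{n+1}$ for
pairwise coprime weights in characteristic $0$. Massey \cite{M} also
works with weighted projective spaces in characteristic $0$, and
reports that above dimension $2$ they need not be $K_0$-regular. So in
that characteristic our claim of novelty concerns the exact groups and
the classification, not the mere existence of such a space. Shen
\cite[Theorem D]{Sh} characterizes $K_0$-regularity of complex
projective varieties by a comparison with Du Bois cohomology in all
negative Hochschild degrees. Theorem \ref{main} needs one degree only,
concerns the group $K_0(X)$ itself, and holds over all fields.

We decompose topological cyclic homology by weights as in
\cite{HM,Sp}, and compare with Danilov's sheaves as in
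\cite{CHWW1,CHWW2,HW}. The new step is a rigidity property of
$\Ff_*(X)$, modelled on the rigidity of Koszul homology \cite{AB}.

Our conventions are as follows. The field $k$ is arbitrary, and $X$ is
a complete normal split toric $k$-variety of dimension $n$ with
character lattice $M$. For a cone $\sigma$ of its fan we put
$P_\sigma=\sigma^\vee\cap M$ and $U_\sigma=\Spec k[P_\sigma]$, and
write $\sigma^\perp$ for the group of units of $P_\sigma$. A
\emph{wall} is a cone of dimension $n-1$. By $K$ we mean the
nonconnective $K$-theory of \cite{TT}, so for projective $X$ the group
$K_0(X)$ is that of vector bundles. Limits and fibres of spectra are
homotopy ones, and \emph{$c$-connective} means $\pi_i=0$ for $i<c$.
The circle group is $\TT$, its subgroup of order $g$ is $C_g$, and
$\ell$ is always a prime. Lastly, $\NN=\{1,2,\ldots\}$ and
$\ZZ_+=\NN\cup\{0\}$.

\section{Basic decomposition}

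By Zariski descent each of $K$, $KH$, $HH$, $THH$, $TC$ of $X$ is the
limit over the fan of its values on the $U_\sigma$. A complete fan is
dual to a regular cell decomposition of a ball. Hence, for any diagram
of spectra $E_\sigma$,
\begin{equation}\label{cells}
\lim\nolimits_\sigma E_\sigma\text{ has a finite filtration with
quotients }\Sigma^{-\codim\sigma}E_\sigma,
\end{equation}
attached to each other by the cellular coboundary.

For a submonoid $P\subset M$ and $m\in M$, let $Y(P,m)$ be the weight
$m$ part of the cyclic bar construction. Its $q$-simplices are the
tuples $(x_0,\ldots,x_q)\in P^{q+1}$ with sum $m$. It is connected if
$m\in P$ and empty otherwise. We use the following standard facts
\cite[Section IV.3]{NS}, \cite{HM}.

The space $Y(P,m)$ has a $\TT$-action and natural equivariant maps
$\psi_\ell:Y(P,m)\to Y(P,\ell m)^{hC_\ell}$, and
$THH(k[P])=\bigoplus_mTHH(k)\otimes Y(P,m)_+$, with Frobenius induced
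by that of $THH(k)$ and by the $\psi_\ell$. For a lattice $L$
containing $m$, the space $Y(L,m)$ is a component of the free loop
space of the torus $BL$. So $Y(L,m)\simeq BL$, and the $1$-simplex
$(m-x,x)$ represents $x\in L=H_1(BL)$. The constant loops identify
$Y(L,0)$ with $BL$ carrying the trivial action and trivial
$\psi_\ell$. For $g\in\NN$ we have
$Y(\ZZ_+,g)\simeq Y(\ZZ,g)\simeq\TT/C_g$.

Put $\Yy(m)=\lim_\sigma\Sigma^\infty_+Y(P_\sigma,m)$. Then
$$
THH(X)=\bigoplus_mTHH(k)\otimes\Yy(m),\qquad
HH_i(X/k)=\bigoplus_mH_i(\Yy(m);k),
$$
and the second sum is the decomposition into weights of the torus.

For $m\in P_\sigma$ let $L_\sigma(m)$ be the group generated by the
smallest face of $P_\sigma$ containing $m$. Let $D_\sigma(m)$ be its
subgroup generated by the \emph{divisors} of $m$, that is, by the
$x\in P_\sigma$ with $m-x\in P_\sigma$. We have
$$
Y(P_\sigma,m)\subset Y(D_\sigma(m),m)\subset Y(L_\sigma(m),m).
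$$
Denote by $R_\sigma(m)$ the suspension spectrum of the third space
modulo the first. If $m\notin P_\sigma$ we take all three spaces to be
empty, so that $R_\sigma(m)=0$.

\begin{lemma}\label{local}
(a) $R_\sigma(m)$ is $1$-connective. It vanishes if $U_\sigma$ is
smooth or $m\in\sigma^\perp$.

(b) $\Yy(m)\simeq\Sigma^{-1}\lim_\sigma R_\sigma(m)$ for $m\neq0$.

(c) For each $c$, all but finitely many $\Yy(m)$ are $c$-connective.
\end{lemma}

\begin{proof}
(a) The two spaces are connected, and they coincide if
$m\in\sigma^\perp$. In the smooth case their inclusion is a product of
identity maps and of equivalences $Y(\ZZ_+,g)\to Y(\ZZ,g)$.

(b) We must show that $\lim_\sigma\Sigma^\infty_+Y(L_\sigma(m),m)$ has
no homology. This homology is computed by a spectral sequence from the
groups $\lim^q_\sigma\bigwedge^sL_\sigma(m)$, with zero terms for
$m\notin P_\sigma$. They are the weight $m$ parts of
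$H^q(X_\ZZ,\tilde\Omega^s)$. Here $X_\ZZ$ is the toric scheme over
$\ZZ$ and $\tilde\Omega^s\subset\mathcal O\otimes\bigwedge^sM$ is
Danilov's coherent sheaf \cite[\S4]{D}, whose sections of weight $m$
over the chart of $\sigma$ are $\bigwedge^sL_\sigma(m)$. By properness
only finitely many weights occur. Since the diagrams for $m$ and $gm$
are the same for all $g\in\NN$, no nonzero weight occurs.

(c) The group $\bigoplus_mH_i(\Yy(m);\ZZ)=HH_i(X_\ZZ/\ZZ)$ is finitely
generated, because $X_\ZZ$ is proper and its Hochschild homology
sheaves are coherent. All $\Yy(m)$ are $(-n)$-connective by
\eqref{cells}.
\end{proof}

By a \emph{system} we mean a sequence $E=(E_g)_{g\in\NN}$ of bounded
below spectra with $\TT$-action, together with equivariant maps
$\psi_\ell:E_g\to E_{\ell g}^{hC_\ell}$ for all $\ell$ and $g$. If
$\chara k=0$ we also require each $E_g$ to be built, by finitely many
fibres and cofibres, from spectra induced from finite subgroups of
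$\TT$. A primitive $u\in M$ gives systems
$\Yy(\bullet u)=(\Yy(gu))_g$ and $R_\sigma(\bullet u)$. The extra
requirement holds because a retraction $M\to\ZZ u$ maps every
$Y(P,gu)$ equivariantly to $Y(\ZZ,g)\simeq\TT/C_g$.

For $N\in\NN$ define an exact functor on systems by
$$
\Theta_N(E)=TC\Big(\bigoplus_{g\leq N}THH(k)\otimes E_g\Big),
$$
where Frobenius maps into weights $>N$ are replaced by zero. Recall
from \cite[Corollary 1.5]{NS} that for a bounded below cyclotomic
spectrum $T$
\begin{equation}\label{TC}
TC(T)=\fib\Big(\varphi-\operatorname{can}:T^{h\TT}\to
\prod_\ell\,(T^{tC_\ell})^{h\TT}\Big).
\end{equation}

\begin{lemma}\label{theta}
(a) $\Theta_N(E)$ has a finite filtration with quotients
$\Sigma(THH(k)\otimes E_g)_{h\TT}$, $g\leq N$. It splits if
$\chara k=0$.

(b) If $H_i(E_g;k)=0$ for all $i<d$ and $g\leq N$, then $\Theta_N(E)$
is $(d+1)$-connective. If moreover $H_d(E_g;k)\neq0$ for some
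$g\leq N$, then $\pi_{d+1}\Theta_N(E)\neq0$.
\end{lemma}

\begin{proof}
(a) Filter by the subsystems of weights $\geq g$. The quotients
$T=THH(k)\otimes E_g$ have zero Frobenius, and the target in
\eqref{TC} is the profinite completion of $T^{t\TT}$
\cite[Lemma II.4.2]{NS}. If $\chara k=p>0$, the homotopy groups of $T$
are killed by $p$, so $T^{t\TT}$ is already complete. If $\chara k=0$,
then $T$ is rational and built from induced spectra, so $T^{t\TT}=0$.
In both cases $TC(T)=\fib(T^{h\TT}\to T^{t\TT})=\Sigma T_{h\TT}$. In
characteristic $0$ all $T^{tC_\ell}$ vanish, whence the splitting.

(b) The homotopy groups of $THH(k)$ are $k$-vector spaces, with
$\pi_0=k$. So $THH(k)\otimes E_g$ is $d$-connective with
$\pi_d=H_d(E_g;k)$. By (a) this gives the first claim, and also the
second if $\chara k=0$.

Let $\chara k=p$ and take the least $g$ with $H_d(E_g;k)\neq0$. A
nonzero class in $H^d(E_g;\FF_p)$ extends to Borel cohomology, as the
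lower cohomology vanishes. It is thus an equivariant map
$E_g\to J=\Sigma^dH\FF_p$, where $\TT$ acts trivially on $J$. For
$\ell\mid g$, the composite $E_{g/\ell}\to E_g^{hC_\ell}\to
J^{hC_\ell}$ is adjoint to a Borel class of degree $d$ on
$E_{g/\ell}$, with the action pulled back along $\TT\to\TT/C_\ell$.
This class is zero, since $E_{g/\ell}$ has no mod $p$ homology in
degrees $\leq d$. We obtain a morphism from $E$ to the system
consisting of $J$ in weight $g$. It is onto on $H_d(-;k)$, so the
first claim applies to its fibre. Therefore $\pi_{d+1}\Theta_N(E)$
maps onto $\pi_d(THH(k)\otimes J)_{h\TT}=k$.
\end{proof}

In characteristic $0$ the next statement is essentially contained in
\cite[Section 5]{CHWW1}.

\begin{proposition}\label{split}
We have $K(X)\simeq KH(X)\oplus\Ff(X)$ and
$KH(X)\simeq K(k)\otimes\Yy(0)$. For each $c$ and all large $N$,
$$
\Ff_i(X)\cong\bigoplus_{u\text{ primitive}}
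\pi_i\Theta_N(\Yy(\bullet u)),\qquad i\leq c,
$$
with only finitely many nonzero summands.
\end{proposition}

\begin{proof}
The assembly map $K(k)\otimes B(\sigma^\perp)_+\to KH(U_\sigma)$ is an
equivalence, by the Fundamental Theorem and by homotopy invariance for
graded rings \cite{W}. It is natural in $\sigma$, and
$Y(P_\sigma,0)=Y(\sigma^\perp,0)\simeq B(\sigma^\perp)$. This gives
the formula for $KH(X)$.

Separating weight $0$ from the other weights splits $THH(X)$ as a
cyclotomic spectrum, so $TC(X)=TC(X)_0\oplus TC(X)_{\neq0}$. Let
$\Phi(X)$ be the fibre of the trace $K(X)\to TC(X)_{\neq0}$. We claim
that $\Phi(X)\to KH(X)$ is an equivalence. For smooth $X$ this holds
because $K(X)=KH(X)$ and, by Lemma \ref{local}, $TC(X)_{\neq0}=0$.

Any fan becomes smooth after finitely many star subdivisions
\cite[Theorem 11.1.9]{CLS}. One subdivision gives, up to nilpotents,
an abstract blow-up square
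$$
\begin{CD}
V'@>>>X'\\
@VVV@VVV\\
V@>>>X.
\end{CD}
$$
Here $V'$ is the divisor of the subdividing ray, and $V$ is the orbit
closure of the smallest old cone containing that ray. All four
varieties are complete and toric. The maps send monomials to monomials
or to zero, so they respect the splitting of $TC$. By induction on the
dimension and on the number of subdivisions, it suffices to see that
$\Phi$ and $KH$ make this square cartesian.

Both $KH$ and $\fib(K\to TC)$ satisfy cdh descent
\cite[Appendix A]{LT}. Since $\Phi$ is an extension of $TC(-)_0$ by
$\fib(K\to TC)$, it remains to treat the weight $0$ part of $THH$, and
we may work over one chart $U_\sigma$. If $U_\sigma$ misses $V$, there
is nothing to prove. If it meets $V$, the monoids of $U_\sigma$ and
$U_\sigma\cap V$ have the same units, so restriction to $V$ is an
equivalence in weight $0$. The preimage of $U_\sigma$ is then covered
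by charts whose cones contain the subdividing ray. These charts and
their intersections all meet $V'$, so restriction to $V'$ is also an
equivalence in weight $0$. The claim follows.

Consequently $K(X)\to KH(X)$ splits and
$\Ff(X)\simeq TC(X)_{\neq0}$. By Lemma \ref{local}(c), the sum over
the weights is also a product, and it remains so after taking
$C_\ell$-orbits or Tate constructions. Thus \eqref{TC} gives
$TC(X)_{\neq0}=\prod_u\lim_N\Theta_N(\Yy(\bullet u))$. By Lemmas
\ref{local}(c) and \ref{theta}, in degrees $\leq c$ the towers
stabilize and almost all of them vanish.
\end{proof}

\section{General case}

Let $\Gamma$ be a free abelian group of rank $r$, let
$I\subset\ZZ[\Gamma]$ be the augmentation ideal, and let $\FF$ be the
prime field of $k$. We say that a $\ZZ[\Gamma]$-module $H$ has
\emph{dimension $\leq\delta$} if it has a finite filtration whose
quotients are modules over rings $\FF[\Gamma/\Gamma']$ with
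$\rank\Gamma/\Gamma'\leq\delta$. For $\delta<0$ this means $H=0$. The
property passes to subquotients and extensions. By Grothendieck's
vanishing theorem it implies that the local cohomology $H^q_I(H)$ is
zero for $q>\delta$. No finite generation is assumed.

\begin{lemma}\label{rigid}
Let $E$ be a spectrum with $\Gamma$-action such that $\pi_{-j}E$ has
dimension $\leq r-j$ for all $j\geq0$. If $\pi_{-1}(E_{h\Gamma})=0$,
then $\pi_i(E_{h\Gamma})=0$ for all $i<0$.
\end{lemma}

\begin{proof}
Choose a basis $\gamma_1,\ldots,\gamma_r$ of $\Gamma$ and put
$x_s=\gamma_s-1$. Let $Z_0$ be the iterated cofibre of the
localization maps $E\to E[x_s^{-1}]$, $s=1,\ldots,r$. The spectral
sequence $H^q_I(\pi_iE)\Rightarrow\pi_{i+r-q}Z_0$ and the hypothesis
show that $Z_0$ is $0$-connective.

Put $Z_s=\fib(x_s:Z_{s-1}\to Z_{s-1})$. Each $x_t$ acts locally
nilpotently on the homotopy groups of each $Z_s$. The fibre of $x_s$
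on the cofibre of $E\to E[x_s^{-1}]$ is the cofibre of $x_s$ on $E$.
Iterating, we get $Z_r\simeq E_{h\Gamma}$.

If $\pi_{-1}Z_s=0$, then $x_s$ is both injective and locally nilpotent
on $\pi_{-1}Z_{s-1}$, so this group is zero. Descending from $s=r$, we
find $\pi_{-1}Z_s=0$ for all $s$. Now ascend from $s=0$. If $Z_{s-1}$
is $0$-connective, then $Z_s$ is $(-1)$-connective, and hence
$0$-connective.
\end{proof}

\begin{theorem}\label{main}
For a complete toric variety $X$ over any field $k$ the following are
equivalent:

(a) $K_0(X)\to KH_0(X)$ is an isomorphism;

(b) $K_i(X)\to KH_i(X)$ is an isomorphism for all $i\leq0$;

(c) $HH_{-1}(X/k)$ is concentrated in weight $0$;

(d) $HH_i(X/k)$ is concentrated in weight $0$ for all $i<0$.

\noindent If these conditions fail and $k$ is infinite, then the
kernel $\Ff_0(X)$ of the map in (a) has the cardinality of $k$.
\end{theorem}

\begin{proof}
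Proposition \ref{split} and Lemma \ref{theta}(b) show that (b) and (d)
are equivalent. We prove (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d).

Fix a primitive $u$ and put $\Gamma=M/\ZZ u$, $r=n-1$. For a submonoid
$P\subset M$, let $\Cc(P)$ be the category with object set $\Gamma$
whose morphisms $y\to y'$ are the elements of $P$ with class $y'-y$.
Let $\tilde Y(P,gu)$ be the part of its cyclic nerve on which the
morphisms add up to $gu$. Translation of objects is a free action of
$\Gamma$ with quotient $Y(P,gu)$. It is compatible with the
$\TT$-action and with the maps $\psi_\ell$, which exist naturally on
the cyclic nerve of any category. Let $\tilde R_\sigma(gu)$ be the
suspension spectrum of $\tilde Y(L_\sigma(u),gu)/\tilde
Y(P_\sigma,gu)$, or zero if $u\notin P_\sigma$. We obtain systems with
$\Gamma$-action such that
$\tilde R_\sigma(\bullet u)_{h\Gamma}=R_\sigma(\bullet u)$.

The two spaces have the same vertices, so $\tilde R_\sigma(gu)$ is
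$1$-connective. If $u\in\sigma^\perp$, it is zero. Otherwise
$\sigma^\perp$ embeds in $\Gamma$ as a subgroup of rank
$\codim\sigma$. For $w\in\sigma^\perp$, the morphisms $w:y\to y+w$
form an isomorphism from the identity functor to translation by $w$,
on both $\Cc(P_\sigma)$ and $\Cc(L_\sigma(u))$. Hence $\sigma^\perp$
acts trivially on the homology of both cyclic nerves. It follows that
$H_i(\tilde R_\sigma(gu);V)$ has dimension $\leq r-\codim\sigma$ for
every $i$ and every $\FF$-vector space $V$.

By Lemma \ref{theta}(a) and the homotopy orbit and Atiyah--Hirzebruch
spectral sequences, each $\pi_i\Theta_N(\tilde R_\sigma(\bullet u))$
has a finite filtration by subquotients of such modules. So it too has
dimension $\leq r-\codim\sigma$, and it vanishes for $i<2$. Consider
$$
E=\Sigma^{-2}\lim\nolimits_\sigma\Theta_N(\tilde R_\sigma(\bullet u)),
\qquad
E'=\Sigma^{-1}\lim\nolimits_\sigma Hk\otimes\tilde R_\sigma(gu).
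$$
By \eqref{cells}, only cones of codimension $\geq j$ contribute to
$\pi_{-j}E$ and $\pi_{-j}E'$. Thus Lemma \ref{rigid} applies to both
spectra. Since $B\Gamma$ is a finite complex, exact functors commute
with $(-)_{h\Gamma}$, and Lemma \ref{local}(b) gives
$$
E_{h\Gamma}=\Sigma^{-1}\Theta_N(\Yy(\bullet u)),\qquad
E'_{h\Gamma}=Hk\otimes\Yy(gu).
$$
The first equality, for large $N$, yields (a)$\Rightarrow$(b). The
second yields (c)$\Rightarrow$(d).

Now let $k$ be infinite and $\Ff_0(X)\neq0$. The weight decomposition
of $THH$ is functorial in graded rings (cf.\ \cite[Appendix A]{AMMN}),
so the group $\Hom(M,k^*)$ acts compatibly with it. The Postnikov
tower of $THH(k)$ filters $THH(X)$, naturally in the $k$-scheme $X$,
with quotients $\Sigma^i\pi_iTHH(k)\otimes_kHH(X/k)$. Combine this
with Lemma \ref{theta}(a) and the homotopy orbit spectral sequence. We
get a finite filtration of $\pi_0TC(X)_{\neq0}$, each quotient of
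which is an equivariant subquotient of a $k$-vector space of
cardinality $\leq|k|$ on which $\Hom(M,k^*)$ acts through one
character $m=gu\neq0$.

Such a quotient is a module over the subring of $k$ generated by the
$g$th powers. This subring is a field, as $x^{-1}=x^{g-1}(x^{-1})^g$,
and it has cardinality $|k|$. Some quotient is nonzero, so
$|\Ff_0(X)|=|k|$.
\end{proof}

\begin{corollary}\label{rank}
(a) If $\chara k=p>0$, then $\Ff_0(X)$ is killed by a power of $p$.

(b) If $\chara k=0$, then
$$
\Ff_0(X)\cong k^{h_0}\oplus(\Omega^1_{k/\QQ})^{h_1}\oplus\cdots\oplus
(\Omega^{n-3}_{k/\QQ})^{h_{n-3}},
$$
where the $h_j\in\ZZ_+$ depend only on the fan. If $h_0=0$, then all
$h_j$ vanish.

(c) Let $X$ be projective and simplicial. Then
$K_0(X)_\QQ\to G_0(X)_\QQ$ is an isomorphism if and only if
$\chara k>0$ or $HH_{-1}(X/k)=0$. In the remaining case $k$ is a
direct summand of $K_0(X)$, and $\rank K_0(X)=\dim_\QQ k$ whenever the
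latter is infinite.
\end{corollary}

\begin{proof}
Part (a) follows from Proposition \ref{split} and Lemma
\ref{theta}(a).

(b) For $m=gu$ the spectrum $\Yy(m)$ is induced from a $C_g$-spectrum
$Z$, because the maps to $\TT/C_g$ are natural in $\sigma$. The group
$C_g$ acts trivially on $\pi_*THH(k)=\Omega^*_{k/\QQ}$. Therefore
$$
\pi_*(THH(k)\otimes\Yy(m))_{h\TT}\cong
\Omega^*_{k/\QQ}\otimes_\QQ H_*(Z;\QQ)_{C_g}.
$$
By Lemma \ref{theta}(a) we get the stated formula, with
$h_j=\dim_\QQ\Ff_{-j}(X_\QQ)$. Cones of dimension $\leq1$ are smooth,
so $\Yy(m)$ is $(2-n)$-connective and $h_j=0$ for $j>n-3$. The last
claim is Theorem \ref{main} over $\QQ$.

(c) The rational homology of $\Yy(0)$ is computed from the groups
$H^q(X_\QQ,\tilde\Omega^s)$, which vanish for $q\neq s$
\cite[Theorem 9.3.2]{CLS}. So it lies in degree $0$, and by
\eqref{cells} its dimension is the number $\chi$ of maximal cones.
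Hence $\rank KH_0(X)=\chi$, as in \cite{G2}, and in characteristic $0$
the weight $0$ does not occur in $HH_{-1}(X/k)$.

By Riemann--Roch \cite{BFM}, $G_0(X)_\QQ$ is the rational Chow group.
This group does not depend on $k$ \cite{FMSS}, has dimension $\chi$,
and is spanned by products of Cartier divisors \cite[\S10]{D}. So
$K_0(X)_\QQ\to G_0(X)_\QQ$ is onto, and it is bijective exactly when
$\Ff_0(X)_\QQ=0$. Now apply (a), (b) and Theorem \ref{main}.
\end{proof}

\section{Case of a singular curve}

Let $\WW=1+tk[[t]]$ be the group of big Witt vectors. Put
$\WW^g=1+t^gk[[t]]$ and $\WW_N=\WW/\WW^{N+1}$, so that $\WW_1\cong k$.
For a primitive $u\in P_\sigma$ define
$$
Q_\sigma(u)=\big(\WW\otimes L_\sigma(u)\big)\Big/
\sum_{g\in\NN}\WW^g\otimes D_\sigma(gu),
$$
and put $Q_\sigma(u)=0$ if $u\notin P_\sigma$. The groups
$D_\sigma(gu)$ increase with $g$ and eventually equal $L_\sigma(u)$.
Thus $\WW$ may be replaced by $\WW_N$ for large $N$.

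\begin{lemma}\label{witt}
For large $N$ we have
$\pi_2\Theta_N(R_\sigma(\bullet u))\cong Q_\sigma(u)$, naturally in
$\sigma$.
\end{lemma}

\begin{proof}
Consider first the system $S_g=\Sigma^\infty_+Y(\ZZ_+,g)$. The weight
$g$ part of $THH(k[t]/(t^{N+1}))$ is $THH(k)$ tensored with the
quotient of $Y(\ZZ_+,g)$ by the simplices having an entry $>N$. This
quotient gives $S_g$ for $g\leq N$, and it has only the base point in
the dimensions $q$ with $(q+1)N<g$. So the weights $>N$ are
$1$-connective, with connectivity tending to infinity. By Lemma
\ref{theta} their contribution to $TC$ is $2$-connective. Relative
$K$-theory and relative $TC$ agree for nilpotent ideals
\cite[Theorem 7.0.0.2]{DGM}, whence
$$
\pi_1\Theta_N(S)\cong K_1\big(k[t]/(t^{N+1}),(t)\big)=\WW_N,
$$
compatibly with change of $N$.

Let $u\in P_\sigma$, $L=L_\sigma(u)$ and $D_g=D_\sigma(gu)$. Choose a
splitting $M=\ZZ u\oplus M'$, independent of $\sigma$, and write
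$D'=D\cap M'$ for any subgroup $D$ containing $u$. Then
$Y(D,gu)\simeq Y(\ZZ_+,g)\times BD'$, where $\TT$ and $\psi_\ell$ act
through the first factor.

The inclusion $Y(P_\sigma,gu)\subset Y(D_g,gu)$ is onto on $H_1$, by
the definition of $D_g$. Its stable cofibre is therefore
$2$-connective. By Lemma \ref{theta}(b), we may replace
$R_\sigma(\bullet u)$ by the cofibre of
$$
A=(S_g\wedge BD'_g)_g\longrightarrow S\wedge BL'
$$
without changing $\pi_2\Theta_N$. Both systems are $1$-connective, so
the required group is the cokernel of
$$
\pi_2\Theta_N(A)\longrightarrow
\pi_2\big(\Theta_N(S)\wedge BL'\big)=\WW_N\otimes L'.
$$

Let $S^{\geq g}\subset S$ be the subsystem of weights $\geq g$. The
map $\bigoplus_{g\leq N}S^{\geq g}\wedge BD'_g\to A$ is onto on $H_1$
in each weight $\leq N$. By Lemma \ref{theta}(b) for its fibre, it is
onto on $\pi_2\Theta_N$. The image of $\pi_1\Theta_N(S^{\geq g})$ in
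$\WW_N$ is the kernel $\WW^g/\WW^{N+1}$ of $\WW_N\to\WW_{g-1}$. So the
cokernel is $\WW_N\otimes L'$ modulo the images of the
$\WW^g\otimes D'_g$. Since $u\in D_1$, this is $Q_\sigma(u)$. All the
maps used are natural in $\sigma$.
\end{proof}

\begin{theorem}\label{curve}
If the singular locus of $X$ has dimension $\leq1$, then
$$
\Ff_0(X)\cong\bigoplus_{u\text{ primitive}}\Coker\Big(
\bigoplus_{\sigma\text{ maximal}}Q_\sigma(u)\to
\bigoplus_{\tau\text{ wall}}Q_\tau(u)\Big).
$$
The component at a wall $\tau=\sigma_+\cap\sigma_-$ is the difference
of the maps induced by $L_{\sigma_\pm}(u)\subset L_\tau(u)$.
\end{theorem}

\begin{proof}
Only maximal cones and walls can be singular. By Lemma \ref{local} and
\eqref{cells},
$$
\Theta_N(\Yy(\bullet u))=\Sigma^{-1}\fib\Big(
\bigoplus_\sigma\Theta_N(R_\sigma(\bullet u))\to
\bigoplus_\tau\Theta_N(R_\tau(\bullet u))\Big).
$$
Both sums are $2$-connective, so $\pi_0$ of the left side is the
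cokernel on $\pi_2$. Apply Lemma \ref{witt} and Proposition
\ref{split}.
\end{proof}

The hypothesis always holds for $n=3$, and then the formula
simplifies. For a wall $\tau$, the divisors of $m\in P_\tau$ project
onto the lattice points of a parallelogram in $M/\tau^\perp\cong\ZZ^2$,
with diagonal from $0$ to the image of $m$. Call $m$ \emph{thin} for
$\tau$ if $m$ is in the interior of $\tau^\vee$ and all these lattice
points lie on that diagonal.

If $m$ is thin, then $L_\tau(m)=M$ and $D_\tau(m)$ is the group
$H_\tau(m)=M\cap(\RR m+\RR\tau^\perp)$, with $M/H_\tau(m)\cong\ZZ$.
Otherwise $D_\tau(m)=L_\tau(m)$. This is clear if the parallelogram
degenerates. If it does not, its lattice points span a polygon, which
contains a lattice triangle of area $1/2$. Let $\lambda_\tau(u)$ be
the number of $g\in\NN$ with $gu$ thin for $\tau$; these $g$ form an
initial segment of $\NN$. We have proved

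\begin{corollary}\label{three}
For a complete toric threefold, $\Ff_0(X)$ is the sum over primitive
$u$ of the cokernels of
$$
\bigoplus_{\sigma\text{ maximal},\ u\in P_\sigma}\WW\otimes L_\sigma(u)
\longrightarrow\bigoplus_{\tau:\ u\text{ thin for }\tau}
\WW_{\lambda_\tau(u)}\otimes M/H_\tau(u).
$$
\end{corollary}

\section{Weighted projective case}

Let $X=\PP(a_0,\ldots,a_n)$, so that
$M=\{x\in\ZZ^{n+1}:\sum a_ix_i=0\}$. The cones $\sigma_I$ correspond
to the nonempty subsets $I\subset\{0,\ldots,n\}$. They have
codimension $|I|-1$ and monoids
$P_I=\{x\in M:x_j\geq0\text{ for }j\notin I\}$. Modulo units, $P_I$
consists of the nonnegative vectors $(x_j)_{j\notin I}$ for which
$\sum_{j\notin I}a_jx_j$ is divisible by $\gcd(a_i:i\in I)$. In
particular, $\sigma_I$ is smooth when this divisor is $1$.

The rational form of the next lemma is in \cite{G2,M}. The idea of
ordering the weights one prime at a time comes from topology
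\cite{BFR}.

\begin{lemma}\label{KH}
$KH(X)\simeq K(k)^{n+1}$. Hence $K_0(X)\cong\ZZ^{n+1}\oplus\Ff_0(X)$.
\end{lemma}

\begin{proof}
Put $M_I=M\cap\ZZ^I$. The homology of $\Yy(0)$ is computed from the
cohomology of the \v Cech complexes
$\bigoplus_{|I|=q+1}\bigwedge^sM_I$, with bidegree $(q,s)$
contributing to $H_{s-q}$. Localize at $\ell$, order the weights by
increasing $\ell$-adic valuation, and filter by $i=\min I$. For
$I=\{i\}\cup J$ the projection $M_I\to\ZZ^J$ becomes an isomorphism.

The $i$th quotient is thus a direct sum of complexes indexed by the
$s$-element sets $J_0\subset\{i+1,\ldots,n\}$. The complex of $J_0$
has as a basis the sets $J$ with
$J_0\subset J\subset\{i+1,\ldots,n\}$. It is acyclic unless
$J_0=\{i+1,\ldots,n\}$, when it is one copy of $\ZZ_{(\ell)}$ in
degree $q=s$. So the finite spectrum $\Yy(0)$ has homology
$\ZZ^{n+1}$, all in degree $0$. It is therefore a sum of $n+1$ sphere
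spectra, and Proposition \ref{split} applies.
\end{proof}

Theorem \ref{main} now becomes a statement about integer relations
among the weights. Let $\Kk_q$ be the $k$-vector space on the
$(q+1)$-tuples of elements of $M$ with nonzero sum such that each of
the $n+1$ coordinates is negative in at least one member of the tuple.
Give $\Kk$ the Hochschild boundary, reading all other tuples as zero.

\begin{corollary}\label{relations}
For any weights and any field, $K_0(X)\cong\ZZ^{n+1}$ if and only if
$H_{n-1}(\Kk)=0$.
\end{corollary}

\begin{proof}
A tuple with nonzero sum lies in $P_I$ exactly when $I$ contains the
nonempty set of coordinates in which some member is negative. The
\v Cech complex of this tuple is acyclic unless that set is
everything, when it is $k$ in degree $n$. So the part of $HH_i(X/k)$
of nonzero weight is $H_{i+n}(\Kk)$. Apply Theorem \ref{main} and
Lemma \ref{KH}, noting that $\Ff_0(X)$ is torsion or divisible by
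Corollary \ref{rank}.
\end{proof}

\begin{theorem}\label{wps}
Let $n\geq3$ and let $b_1,\ldots,b_{n-1}$ be odd and pairwise coprime.
Over any field,
$$
K_0\big(\PP(b_1,\ldots,b_{n-1},2,2)\big)\cong\ZZ^{n+1}\oplus k^h,
\qquad h=(n-2)\sum_i\frac{b_i-1}2.
$$
In particular,
$K_0(\PP(1,\ldots,1,2,2,3))\cong\ZZ^{n+1}\oplus k^{n-2}$.
\end{theorem}

\begin{proof}
Apart from maximal cones, the only singular cone is the wall $\tau$
belonging to the last two weights. So Theorem \ref{curve} applies.
Modulo units, $P_\tau$ consists of the $\bar m\in\ZZ_+^{n-1}$ with
even coordinate sum. The image of $L_\tau(m)$ is the lattice of
vectors with even sum supported in the support of $\bar m$.

Let $e_i$ be the standard basis. If the support has at least three
elements, this lattice is generated by the divisors $e_i+e_j$. If the
support is smaller and some $\bar m_i\geq2$, it is generated by the
divisors $2e_i$ and, when the support is $\{i,j\}$, $e_i+e_j$. Thus
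$D_\tau(m)=L_\tau(m)$ unless $\bar m=e_i+e_j$ with $i\neq j$. In that
case $m$ is primitive, $L_\tau(m)/D_\tau(m)\cong\ZZ$ and
$D_\tau(2m)=L_\tau(m)$.

Hence $Q_\tau(u)$ is $\WW_1\cong k$ for
$$
u=(e_i+e_j,-\nu,-\nu'),\qquad \nu+\nu'=(b_i+b_j)/2,
$$
and it is zero for all other $u$. If $\nu\leq0$ or $\nu'\leq0$, then
$u\in P_\sigma$ for a maximal cone $\sigma\supset\tau$. Every vector
with even sum supported in $\{i,j\}$ then lifts to $L_\sigma(u)$,
using only the coordinate inverted on $U_\sigma$. So the cokernel is
zero. If $\nu,\nu'>0$, no maximal cone contributes and the cokernel is
$k$. The number of such $u$ is
$\sum_{i<j}\big((b_i+b_j)/2-1\big)=h$.
\end{proof}

In dimension three all weights can be treated. Write
$\{0,1,2,3\}=\{i,j,s,t\}$ and say that $m\in M$ is thin for $\{i,j\}$
if it is thin for the wall $\sigma_{\{s,t\}}$. This means that
$m_i,m_j>0$ and that every solution of
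$$
a_ix+a_jy\equiv0\pmod{\gcd(a_s,a_t)},\qquad
0\leq x\leq m_i,\quad0\leq y\leq m_j,
$$
satisfies $xm_j=ym_i$.

\begin{theorem}\label{wps3}
If $\chara k=0$, then $K_0(\PP(a_0,a_1,a_2,a_3))\cong\ZZ^4\oplus k^h$.
Here $h$ is the number of $m\in M$ that have no zero coordinate, have
at least two positive coordinates, and are thin for every pair of
their positive coordinates.
\end{theorem}

\begin{proof}
The logarithm identifies $\WW$ with $\prod_gk$. So Corollary
\ref{three} splits into the cokernels of
$$
\bigoplus_{\sigma\text{ maximal},\ m\in P_\sigma}k\otimes L_\sigma(m)
\longrightarrow\bigoplus_{\tau:\ m\text{ thin for }\tau}
k\otimes M/H_\tau(m),\qquad m\neq0.
$$
The target is zero unless two coordinates of $m$ are positive. Up to
order there are three sign patterns.

For $(+,+,-,-)$ the source is zero, and the target is $k$ or $0$
according as $m$ is thin for $\{0,1\}$ or not. For $(+,+,0,-)$ only
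the wall $\tau=\sigma_{\{2,3\}}$ can occur. The lattice
$L_\sigma(m)=\{x\in M:x_2=0\}$ has image of finite index in
$M/\tau^\perp$, so the map is onto.

For $(+,+,+,-)$ the source is $k\otimes M$, and the map factors
through the plane $k\otimes M/km$. In the coordinates $x_0,x_1,x_2$
the three groups $H_\tau(m)$ are rationally spanned by $m$ and one
coordinate axis each. They give three distinct lines in this plane. So
the map is onto if at most two walls occur, and its cokernel is $k$ if
all three do.
\end{proof}

In higher dimensions a closed formula would have to account for much
more.

\begin{proposition}\label{higher}
Let $s\geq2$, let $b_1,\ldots,b_s\in\NN$ be prime to $d$, and let
$P=\{x\in\ZZ_+^s:d\mid\sum b_jx_j\}$. For every $i\geq1$ the group
$K_i(k[P])/K_i(k)$ is a direct summand of the Grothendieck group of a
weighted projective space of dimension $s+i$.
\end{proposition}

\begin{proof}
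Only the residues of the $b_j$ modulo $d$ matter, so we may assume
$b_j\geq(i+1)d$. The cone $\sigma$ of $P$ occurs in the fan of
$\PP(b_1,\ldots,b_s,d)$, and its proper faces are smooth. Resolve the
rest of this fan without changing smooth cones
\cite[Theorem 11.1.9]{CLS}. We get a complete toric variety $Z$ whose
only possibly singular cone is $\sigma$. By \eqref{cells}, Lemma
\ref{local} and Proposition \ref{split},
$$
K_i(k[P])/K_i(k)=\Ff_i(Z)=
\bigoplus_v\pi_{i+1}\Theta_N(R_\sigma(\bullet v))
$$
for large $N$, where $v\in P$ runs over the vectors primitive in
$\gp(P)$.

Let $X=\PP(b_1,\ldots,b_s,d,\ldots,d)$ with $i+1$ copies of $d$, and
let $\tau$ be the cone of codimension $i$ belonging to these copies.
For each $v$ choose $\nu\in\NN^{i+1}$ with $u=(v,-\nu)\in M$. This $u$
is primitive. The cones whose monoid contains $u$ are the faces of
$\tau$, and the proper faces are smooth. Hence
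$$
\pi_0\Theta_N(\Yy(\bullet u))=\pi_{i+1}\Theta_N(R_\tau(\bullet u)).
$$
As $v$ is primitive, the projection $M\to\gp(P)$ has a section sending
$v$ to $u$. It makes $P$ a retract of $P_\tau$, and
$R_\sigma(\bullet v)$ a retract of $R_\tau(\bullet u)$. Now sum over
$v$.
\end{proof}

\begin{example}\label{ex}
In (a) and (b) the field is arbitrary, and thin vectors exist only for
the pair $\{0,1\}$. We apply Corollary \ref{three}.

(a) For $\PP(1,d-1,d,d)$, $d\geq2$, the thin vectors are
$(j,j,-\nu,-\nu')$ with $0<j=\nu+\nu'<d$. As in the proof of Theorem
\ref{wps}, those with $\nu\leq0$ or $\nu'\leq0$ contribute nothing.
Thus
$$
K_0\big(\PP(1,d-1,d,d)\big)\cong\ZZ^4\oplus
\bigoplus_{\nu,\nu'\in\NN\text{ coprime}}
\WW_{\lfloor(d-1)/(\nu+\nu')\rfloor}.
$$

(b) For $\PP(1,2c-1,2,2c)$ the thin vectors are
$u=(1,1,-c(1+j),j)$, $j\in\ZZ$. Each lies in $P_\sigma$ for one
maximal cone $\sigma$, and $(x_0-x_1)/2$ identifies $M/H_\tau(u)$ with
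$\ZZ$. The image of $L_\sigma(u)$ is $c\ZZ$ for $j=-1$ and $\ZZ$
otherwise. So $K_0\cong\ZZ^4\oplus k/ck$. Over an infinite field this
group is huge exactly when the characteristic is a prime divisor of
$c$. The case $c=2$ is $\PP(1,2,3,4)$.

(c) Vectors with three positive coordinates do contribute in Theorem
\ref{wps3}. For $\PP(2,3,25,30)$ the vector $(1,1,1,-1)$ is thin for
all three pairs.
\end{example}

\end{document}
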